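\documentclass[12pt]{amsart}
\usepackage{amssymb,amscd}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\title[Determinants and threefold flops]
{Determinants and threefold flops in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ex}{Ex}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Div}{div}
\newcommand{\MO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cHom}{\mathcal{H}om}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
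\newtheorem{prop}[thm]{Proposition}
\newtheorem{step}{Step}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\numberwithin{equation}{thm}

\begin{document}

\begin{abstract}
Tanaka proved that flops of smooth threefolds in positive characteristic
exist and are smooth. We give a short proof of this theorem. The theory of
genus-one curves and elliptic singularities over imperfect fields is replaced
by two estimates for the determinant of one sheaf on the blowup of a smooth point.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In characteristic zero, threefold flops preserve smoothness by a theorem of
Koll\'ar \cite[Theorem 2.4]{Kol89}. This note gives a short proof of its
counterpart in positive characteristic, which is due to Tanaka
\cite[Theorem 1.1]{Tan}.

\begin{thm}[Theorem \ref{t-flop}]\label{main-flop}
Let $\psi:Y\to Z$ be a projective birational morphism of threefolds over an
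algebraically closed field of characteristic $p>0$, with $Y$ smooth and $Z$
normal. Suppose that $\dim\Ex(\psi)=1$ and that $K_Y\cdot C=0$ for every curve
$C$ contracted by $\psi$. Then $\psi$ has a flop $Y^+\to Z$, and $Y^+$ is smooth.
\end{thm}

There is no restriction on $p$ or on the relative Picard number.
As in \cite{Kol89} and \cite{Tan}, the flop comes from an involution of the
completed local ring of $Z$. The difficulty is to show that this ring is a
double cover of a regular ring. This is the content of the next theorem
(\cite[Theorem 1.2]{Tan} in positive characteristic), which we prove by one
argument for all characteristics.

\begin{thm}[Theorem \ref{t-terminal}]\label{main-terminal}
Over an algebraically closed field, every singular point of a Gorenstein
terminal threefold has embedding dimension four and multiplicity two.
\end{thm}

In characteristic zero, Theorem \ref{main-terminal} is due to Reid
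\cite{Rei83}, whose proof uses elliptic surface singularities. Tanaka follows
this route. As the Bertini theorem is not available, he passes to a generic
hyperplane section, and develops the required theory of curves and elliptic
singularities over imperfect fields \cite[Sections 3--5]{Tan}. Kawakami and
Takamatsu have recently deduced from his result that these singularities are
compound Du Val \cite[Proposition 4.8]{KT}. Over $\mathbb C$, the flop can
also be constructed as a moduli space of perverse point sheaves \cite{Bri02}.

The work closest to ours is Kawakita's proof of Reid's theorem in characteristic
zero \cite[Theorem 3.1]{Kaw11}, which already avoids elliptic singularities.
He compares discrepancies with lengths in an artinian reduction and then uses
that its socle is one-dimensional. We share this idea. He obtains the comparison
from a log resolution, general hyperplane sections, the Riemann--Roch theorem
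and Kawamata--Viehweg vanishing. The new point here is that a finite projection
and a determinant suffice. Our proof of Theorem \ref{main-terminal} needs no
resolution, no Bertini theorem, no vanishing theorem and no result on surface
singularities.

\subsection{Overview of the proofs}

Let $(R,\m)$ be the completed local ring of a Gorenstein terminal threefold at a
closed point. For general $x,y,z\in\m$, it is free of some rank $e$ over
$A=k[[x,y,z]]$. The normalised blowup $V$ of $\m$ has a finite morphism $\pi$
to the blowup $W$ of the closed point of $\Spec A$. Write
$\det\pi_*\MO_V\simeq\MO_W(dG)$, where $G\subset W$ is the exceptional plane.
We estimate $d$ from both sides.
\begin{enumerate}
\item[(I)] Duality gives $\det\pi_*\omega_V\simeq\MO_W((2e-d)G)$. Terminality
gives $\MO_V\subsetneq\omega_V$, and so $d<2e-d$, that is, $d<e$.
\item[(II)] An $A$-basis $b_1,\dots,b_e$ of $R$ with $b_i\in\m^{n_i}$ gives
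$d\geq\sum n_i$. If $\m^2\not\subset(x,y,z)$, we can take
$(n_i)=(0,1,\dots,1,2)$, and so $d\geq e$.
\end{enumerate}
Hence $\m^2\subset(x,y,z)$, which for a Gorenstein ring forces $e\leq2$.
As an illustration, the cone over a smooth surface of degree $e$ in $\PP^3$ has
$\pi_*\MO_V=\bigoplus_{i=0}^{e-1}\MO_W(iG)$, and $d=e(e-1)/2$ is less than $e$
exactly when $e\leq 2$.

The passage from Theorem \ref{main-terminal} to Theorem \ref{main-flop} follows
known lines, and we include it in full. A Frobenius argument, as in
\cite[Subsections 6.3 and 6.4]{Tan}, shows that $Z$ is Gorenstein and terminal.
We then twist $Y$ by the involution of the double cover, as in
\cite[Section 2]{Kol89}.

\section{Preliminaries}

\subsection{Notation}\label{ss-notation}

\begin{enumerate}
\item The field $k$ is algebraically closed. Its characteristic is arbitrary
until Section \ref{s-flop}. A \emph{threefold} is a three-dimensional integral
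separated $k$-scheme of finite type. A morphism is \emph{projective} if it is
proper and has a relatively ample invertible sheaf.
\item Gorenstein schemes are in particular Cohen--Macaulay. A normal Gorenstein
threefold $Z$ is \emph{terminal} if, for every proper birational morphism
$f:X\to Z$ from a normal threefold, each $f$-exceptional prime divisor has
positive coefficient in $K_X-f^*K_Z$. A smooth threefold is terminal, because
the Jacobian determinant of $f$ vanishes along such a divisor.
\item Let $R$ be the completed local ring of a normal Gorenstein threefold at a
closed point, and let $x,y,z$ be a system of parameters. We use the following
standard facts \cite{Mat86}, \cite{BH93}. The ring $R$ is a normal domain. It is
finite and free over the power series ring $A=k[[x,y,z]]$, and
$\Hom_A(R,A)\simeq R$ as $R$-modules. The socle of $R/(x,y,z)$ is one-dimensional.
\end{enumerate}

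\subsection{Duality}

We use Grothendieck duality for projective morphisms $f:X\to X'$ of
finite-dimensional noetherian schemes in the following form \cite{Har66}.
\begin{enumerate}
\item[(D1)] The functor $f^!$ is compatible with composition and flat base
change. For a bounded complex $\cG$ of coherent sheaves,
$Rf_*f^!\cG\simeq R\cHom(Rf_*\MO_X,\cG)$.
\item[(D2)] The dualising complexes of threefolds over $k$ satisfy
$f^!\omega^\bullet_{X'}\simeq\omega_X^\bullet$. If $X$ is normal, then
$\cH^{-3}(\omega_X^\bullet)=\omega_X=\MO_X(K_X)$. A threefold $X$ is Gorenstein
if and only if $\omega_X^\bullet[-3]$ is an invertible sheaf.
\end{enumerate}
In particular, if $f$ is a birational morphism of normal threefolds and $X'$ is
Gorenstein, then $\cH^0(f^!\MO_{X'})\simeq\MO_X(K_X-f^*K_{X'})$. If $X$ is
smooth, this is the only nonzero cohomology sheaf of $f^!\MO_{X'}$.

\subsection{Determinants}

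\begin{nota}\label{n-det}
Let $h:W\to\Spec A$ be the blowup of the closed point, where $A=k[[x,y,z]]$, and
let $G\simeq\PP^2_k$ be the exceptional divisor. The scheme $W$ is regular.
Since $A$ is factorial and $\MO_W(G)|_G\simeq\MO_{\PP^2}(-1)$, the group
$\Pic W$ is freely generated by $G$. It does not change if we remove a closed
subset of codimension at least two. A torsion-free coherent sheaf $\cF$ on $W$
is locally free outside such a subset, so we can define $d(\cF)\in\Z$ by
\[
\det\cF\simeq\MO_W(d(\cF)G).
\]
\end{nota}

\begin{lem}\label{l-det}
Let $\cF$ and $\cF'$ be torsion-free coherent sheaves of rank $e$ on $W$.
\begin{enumerate}
\item $d(\cHom(\cF,\MO_W(2G)))=2e-d(\cF)$.
\item If $\alpha:\cF\to\cF'$ is an isomorphism over $W\setminus G$, then
$d(\cF)\leq d(\cF')$. Equality holds only if $\alpha$ is an isomorphism at the
generic point of $G$.
\end{enumerate}
\end{lem}

\begin{proof}
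Restrict to the open set where both sheaves are locally free. Then (1) is clear.
In (2), the divisor of zeros of $\det\alpha$ is $nG$ for some $n\geq0$, and
comparing classes gives $n=d(\cF')-d(\cF)$.
\end{proof}

\section{Gorenstein terminal singularities}

\subsection{Multiplicity}

\begin{thm}\label{t-terminal}
Let $P$ be a closed point of a Gorenstein terminal threefold $Z$, and let
$(R,\m)$ be the completion of $\MO_{Z,P}$. Then $R$ is free of rank at most two
over a power series subring $A=k[[x,y,z]]$. If $P$ is singular, then
$\dim_k\m/\m^2=4$ and $\mult R=2$.
\end{thm}

\begin{proof}
Let $g_0:V_0\to Z$ be the normalisation of the blowup at $P$, and write
\[
\m_P\MO_{V_0}=\MO_{V_0}(-F_0),\qquad K_{V_0}=g_0^*K_Z+E_0.
\]
The Cartier divisor $-F_0$ is $g_0$-ample. Since $Z$ is terminal, the Weil
divisor $E_0$ is effective and has the same support as $F_0$.

Let $g:V\to\Spec R$, $F$ and $\MO_V(E)$ be obtained from $g_0$, $F_0$ and
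$\MO_{V_0}(E_0)$ by the flat base change $\Spec R\to Z$. Then $F\simeq F_0$ is an
effective Cartier divisor on $V$ whose complement is $\Spec R\setminus\{\m\}$.
In particular, $V$ is integral.

The scheme $F$ is projective of dimension two over the infinite field $k$, and
$\MO_V(-F)|_F$ is generated by the sections coming from $\m/\m^2$. We may
therefore choose $x,y,z\in\m$ which generate $\MO_V(-F)$ at every point of $F$.
As $g$ is proper, $F$ contains all the closed points of $V$. Hence
\[
J\MO_V=\MO_V(-F)\qquad\text{for}\qquad J:=(x,y,z)R.
\]
It follows that $J$ is $\m$-primary, so $R$ is free over $A:=k[[x,y,z]]$ of rank
$e:=\dim_kR/J$. With Notation \ref{n-det}, the universal property of the blowup
gives a commutative diagram
\[
\begin{CD}
V @>{\pi}>> W\\
@V{g}VV @VV{h}V\\
\Spec R @>{\beta}>> \Spec A
\end{CD}
\]
in which $\pi^*G=F$. The morphism $\pi$ is proper, and the ample sheaf
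$\MO_V(-F)$ is trivial on its fibres. Thus $\pi$ is finite. It agrees with
$\beta$ over $W\setminus G$, so it is surjective, and $\cE:=\pi_*\MO_V$ is a
torsion-free coherent sheaf of rank $e$.

\begin{step}\label{s-upper}
$d(\cE)<e$.
\end{step}

\begin{proof}[Proof of Step \ref{s-upper}]
We have $h^!A\simeq\MO_W(2G)$, by flat base change from the blowup of the origin
of $\mathbb A^3_k$. We also have $\beta^!A=\Hom_A(R,A)\simeq R$. Therefore
\[
g^!R\simeq g^!\beta^!A\simeq\pi^!h^!A\simeq\pi^!\MO_W(2G).
\]
By flat base change from $g_0$, the sheaf $\cH^0(g^!R)$ is $\MO_V(E)$. Since
$\pi_*$ is exact, (D1) yields
\[
\pi_*\MO_V(E)\simeq\cHom(\cE,\MO_W(2G)).
\]
The cokernel of $\MO_V\hookrightarrow\MO_V(E)$ has support exactly $F$. Hence the
cokernel of $\cE\hookrightarrow\pi_*\MO_V(E)$ has support exactly $\pi(F)=G$.
Lemma \ref{l-det} now gives $d(\cE)<2e-d(\cE)$.
\end{proof}

\begin{step}\label{s-lower}
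If $\m^2\not\subset J$, then $d(\cE)\geq e$.
\end{step}

\begin{proof}[Proof of Step \ref{s-lower}]
Choose $b_e\in\m^2\setminus J$, and complete it to elements
$b_2,\dots,b_e\in\m$ which form a $k$-basis of $\m/J$. Together with $b_1:=1$,
they form an $A$-basis of $R$ by Nakayama's lemma. An element of $\m^n$ is a
section of $\MO_V(-nF)=\pi^*\MO_W(-nG)$, so by the projection formula it defines
a homomorphism $\MO_W(nG)\to\cE$. Thus $b_1,\dots,b_e$ define a homomorphism
\[
\MO_W\oplus\MO_W(G)^{\oplus(e-2)}\oplus\MO_W(2G)\longrightarrow\cE
\]
which is an isomorphism over $W\setminus G$. By Lemma \ref{l-det}(2), we get
$d(\cE)\geq(e-2)+2=e$.
\end{proof}

The two steps show that $\m^2\subset J$. So the $(e-1)$-dimensional space $\m/J$
lies in the one-dimensional socle of $R/J$, and $e\leq2$.

Suppose that $P$ is singular. Then $e=2$, and $R=A\oplus Aw$ for some $w\in\m$.
Since $w^2\in J$, we have $w^2=aw+b$ with $a,b\in(x,y,z)A$, and
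\[
R\simeq k[[x,y,z,w]]/(w^2-aw-b).
\]
This equation contains the monomial $w^2$, and it has no linear term because $R$
is not regular. Its order is therefore two, which proves the last assertion.
\end{proof}

Step \ref{s-lower} is an analogue for determinants of Northcott's inequality
$e_1\geq e_0-1$ between Hilbert coefficients \cite{Nor60}, together with the
description of its equality case by Huneke and Ooishi \cite{Hun87}, \cite{Ooi87}.
The device of bounding a multiplicity by placing a power of $\m$ inside a minimal
reduction is also used in \cite{HW15}.

\subsection{The involution}

The next proof applies whether or not the double cover is separable.

\begin{cor}\label{c-inv}
Let $R$ be as in Theorem \ref{t-terminal}, and set $U:=\Spec R\setminus\{\m\}$.
There is a $k$-automorphism $\iota$ of $R$ such that $\iota^*M\simeq M^{-1}$ for
every invertible sheaf $M$ on $U$.
\end{cor}

\begin{proof}
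If $R=A$, then $\Pic U=0$ and we take the identity. Otherwise, write
$R=A\oplus Aw$ with $w^2=aw+b$ and $a,b\in A$. The element $a-w$ satisfies the
same equation as $w$, so $\iota(w):=a-w$ defines an $A$-algebra automorphism with
$\iota^2=\mathrm{id}$. For $u,v\in K(A)$, the fraction field of $A$, we have
\[
(u+vw)\cdot\iota(u+vw)=u^2+auv-bv^2\in K(A).
\]

It is enough to prove that $D+\iota^*D$ is principal for every Weil divisor $D$
on $\Spec R$. Each prime divisor of $\Spec R$ lies over a prime of height one of
$A$, and each such prime is principal, say $(t)$. The ring $R\otimes_AA_{(t)}$ is
a semilocal Dedekind domain, hence a principal ideal domain. So there is a
rational function $r_t$ with $D=\Div(r_t)$ over $\Spec A_{(t)}$, and we may take
$r_t=1$ for all but finitely many $(t)$. Let $n_t$ be the $t$-adic order of
$r_t\,\iota(r_t)\in K(A)$. Then $D+\iota^*D=\Div(t^{n_t})$ over $\Spec A_{(t)}$,
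and so $D+\iota^*D=\Div\bigl(\prod_{(t)}t^{n_t}\bigr)$ on $\Spec R$.
\end{proof}

\section{Results for flopping contractions}\label{s-flop}

\begin{nota}\label{n-flop}
Throughout this section, $k$ has characteristic $p>0$ and $\psi:Y\to Z$ is as in
Theorem \ref{main-flop}. By Zariski's main theorem, $\psi_*\MO_Y=\MO_Z$, and there
is a finite set $\Sigma\subset Z$ of closed points such that $\psi$ is an
isomorphism over $Z^\circ:=Z\setminus\Sigma$ and the fibres over $\Sigma$ are
connected of dimension one. In particular, $R^i\psi_*$ vanishes on coherent
sheaves for $i\geq2$, so $R^1\psi_*$ preserves surjections.
\end{nota}

\subsection{Vanishing}

\begin{lem}\label{l-van}
$R^1\psi_*\MO_Y=R^1\psi_*\omega_Y=0$.
\end{lem}

\begin{proof}
The question is local, so let $Z$ be affine. We show that $H^1(Y,K_Y+N)=0$ for
every $\psi$-numerically trivial divisor $N$. The lemma consists of the cases
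$N=-K_Y$ and $N=0$.

Let $B$ be an effective divisor on $Y$, and let $q$ be a power of $p$ exceeding
the multiplicity of $B$ at every closed point. Let $\Phi:Y\to Y$ be the $q$-th
power Frobenius morphism, which is finite and flat. At a closed point $Q$, a
local equation of $B$ does not lie in $\m_Q^q$, and hence not in the ideal
generated by the $q$-th powers of elements of $\m_Q$. This means that the natural
map $\MO_Y\to\Phi_*\MO_Y(B)$ is the inclusion of a subbundle. For any divisor $M$,
apply $\cHom(-,\MO_Y(K_Y+M))$ to it. By duality for $\Phi$ and
$\Phi^!\omega_Y\simeq\omega_Y$, the result is a surjection
$\Phi_*\MO_Y(K_Y+qM-B)\to\MO_Y(K_Y+M)$. It induces a surjection
\begin{equation}\label{e-frob}
H^1(Y,K_Y+qM-B)\twoheadrightarrow H^1(Y,K_Y+M).
\end{equation}
Taking $B=0$ and $q\gg0$, we see from Serre vanishing that $H^1(Y,K_Y+M)=0$
whenever $M$ is ample.

Now fix an ample divisor $H$. As $\psi$ is birational and $Z$ is affine,
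$\psi_*\MO_Y(-H)$ has a nonzero section, so there is an effective divisor
$B\sim-H$. Then $qN-B$ is ample for every $q$. Use (\ref{e-frob}) with this $B$
and with $M=N$. The source vanishes by the ample case, and hence so does the
target.
\end{proof}

\begin{prop}\label{p-gor}
The threefold $Z$ is Gorenstein and terminal.
\end{prop}

\begin{proof}
Fix $P\in\Sigma$ and replace $Z$ by an affine neighbourhood of $P$.

We first show that $\omega_Y\simeq\MO_Y$ after shrinking $Z$. This follows from
Lemma \ref{l-van} and \cite[Theorem 12.1]{Lip69}, but a direct proof is short.
Let $\cG\subset\omega_Y$ be the subsheaf generated by $\m_P\omega_Y$ and the global
sections of $\omega_Y$. Then $\omega_Y/\cG=\omega_Y|_T$ for a closed subscheme $T$
of $\psi^{-1}(P)$. Both $\cG$ and $\MO_T$ are quotients of finite direct sums of
copies of $\omega_Y$ and $\MO_Y$, so $H^1(\cG)=H^1(\MO_T)=0$ by Lemma \ref{l-van}.
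Since $H^0(\cG)=H^0(\omega_Y)$, it follows that $H^0(\omega_Y|_T)=0$. As
$\dim T\leq1$ and $\omega_Y|_T$ is numerically trivial, the Riemann--Roch theorem
gives
\[
h^0(\MO_T)=\chi(\MO_T)=\chi(\omega_Y|_T)\leq0.
\]
Hence $T$ is empty, and some global section $s$ of $\omega_Y$ is nonzero at a
point of $\psi^{-1}(P)$. On each integral curve in this fibre, $\omega_Y$ has
degree zero, so $s$ vanishes either everywhere or nowhere. By connectedness, $s$
has no zero on the fibre. It therefore trivialises $\omega_Y$ over a neighbourhood
of $P$, by which we replace $Z$.

We now have $\omega_Y\simeq\MO_Y$ and $R\psi_*\MO_Y=\MO_Z$. By (D1) and (D2),
\[
\omega_Z^\bullet\simeq R\cHom(R\psi_*\MO_Y,\omega_Z^\bullet)
\simeq R\psi_*\omega_Y[3]\simeq\MO_Z[3],
\]
so $Z$ is Gorenstein. Since $\psi$ contracts no divisor, $K_Y=\psi^*K_Z$, and every
exceptional divisor over $Z$ is exceptional over $Y$ with the same discrepancy.
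As $Y$ is smooth, $Z$ is terminal.
\end{proof}

\subsection{Flops}

\begin{dfn}
Let $D$ be a divisor on $Y$ such that $-D$ is $\psi$-ample. A \emph{$D$-flop} of
$\psi$ is a projective birational morphism $\psi^+:Y^+\to Z$ from a normal
threefold such that $\psi^+$ contracts no divisor and the strict transform $D^+$
of $D$ is $\Q$-Cartier and $\psi^+$-ample (cf.\ \cite[Section 6.1]{KM98}). We call
$\psi^+$ the \emph{flop} of $\psi$ if it is a $D$-flop for every such $D$.
\end{dfn}

A $D$-flop is unique, since it must be
$\Proj_Z\bigoplus_{m\geq0}\psi_*\MO_Y(mD)$. It satisfies
$K_{Y^+}=(\psi^+)^*K_Z$, so $K_{Y^+}$ is $\psi^+$-numerically trivial.

\begin{thm}\label{t-flop}
In the situation of Notation \ref{n-flop}, $\psi$ has a flop $\psi^+:Y^+\to Z$,
and $Y^+$ is smooth.
\end{thm}

\begin{proof}
Take a $\psi$-ample invertible sheaf $L$, and set
\[
\cS:=\bigoplus_{m\geq0}\psi_*L^{m},\qquad
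\cS^+:=\bigoplus_{m\geq0}\psi_*L^{-m}.
\]
Then $Y=\Proj_Z\cS$. After replacing $L$ by a power, we may assume that $\cS$ is
generated in degree one. Since $\Ex(\psi)$ has codimension two in $Y$, we have
$\psi_*L^m=j_*(L^m|_{Z^\circ})$ for all $m\in\Z$, where $j:Z^\circ\to Z$ is the
inclusion.

Fix $P\in\Sigma$ and set $R:=\widehat{\MO}_{Z,P}$. By Proposition \ref{p-gor}, we
can take $U$ and $\iota$ as in Corollary \ref{c-inv}. Note that $U$ is the inverse
image of $Z^\circ$ in $\Spec R$. Let $L_U$ be the pullback of $L|_{Z^\circ}$ to
$U$. Flat base change and an isomorphism $\iota^*L_U\simeq L_U^{-1}$ give an
isomorphism of graded rings
\begin{equation}\label{e-twist}
\cS_P\otimes_{\MO_{Z,P}}R=\bigoplus_{m\geq0}H^0(U,L_U^{m})
\xrightarrow{\ \simeq\ }
\bigoplus_{m\geq0}H^0(U,L_U^{-m})=\cS^+_P\otimes_{\MO_{Z,P}}R,
\end{equation}
which is $\iota$ in degree zero. By faithful flatness, $\cS^+_P$ is generated in
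degree one. The same is clear at the points of $Z^\circ$. Hence $\cS^+$ is
generated in degree one, and
\[
\psi^+:Y^+:=\Proj_Z\cS^+\longrightarrow Z
\]
is a projective morphism from an integral scheme which is an isomorphism over
$Z^\circ$.

For each $P\in\Sigma$, (\ref{e-twist}) induces an isomorphism of $k$-schemes
\[
\theta:Y_R^+:=Y^+\times_Z\Spec R\xrightarrow{\ \simeq\ }Y_R:=Y\times_Z\Spec R
\]
lying over $\iota$. The base change to $R$ alters neither the fibre over $P$ nor
the completed local rings at its points. Therefore $(\psi^+)^{-1}(P)\simeq\psi^{-1}(P)$
is one-dimensional, and $Y^+$ is regular along it. Thus $Y^+$ is smooth and
$\psi^+$ contracts no divisor.

Finally, let $-D$ be $\psi$-ample. By Corollary \ref{c-inv}, the invertible sheaves
$\theta^*\MO_{Y_R}(-D)$ and $\MO_{Y_R^+}(D^+)$ are isomorphic over $U$. The
complement of $U$ has codimension two in the regular scheme $Y_R^+$, so they are
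isomorphic on $Y^+_R$. Hence $D^+$ is ample on $(\psi^+)^{-1}(P)$ for every
$P\in\Sigma$. It is therefore $\psi^+$-ample, and $\psi^+$ is the flop of $\psi$.
\end{proof}

\end{document}
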